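\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lat}{\mathrm{Lat}}
\newcommand{\pf}{\mathrm{Park}}
\DeclareMathOperator{\PF}{PF}

\begin{document}

\title[Extending the parking space by least squares]{Extending the parking space by minimizing a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Konvalinka, Sulzgruber and Tewari proved that the action of $S_n$ on the lattice points of the trimmed standard permutahedron restricts to the action of $S_{n-1}$ on parking functions.
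We give a short, self-contained proof.
One quadratic identity shows that these lattice points are the shortest vectors in their classes under Pollak's cyclic shift.
Their number is not needed in advance.
\end{abstract}

\maketitle

\section{Introduction}

The group $S_{n-1}$ rearranges the entries of parking functions of length $n-1$, and the resulting module $\pf_{n-1}$ is Haiman's parking function representation \cite{Hai94}.
Berget and Rhoades \cite{BR14} extended it to a representation of $S_n$, and raised the problem of finding an extension that is again a permutation representation.
Konvalinka, Sulzgruber and Tewari \cite{KST21} found one in a polytope.

\medskip

Fix $n\geq 2$ and put $\delta_n\coloneqq(n-2,\dots,1,0,0)\in\bZ^n$.
The \emph{trimmed standard permutahedron} $P_{\delta_n}$ is the convex hull of the rearrangements of $\delta_n$.
Write $\gamma_n$ for the permutation representation of $S_n$ on $\Lat(P_{\delta_n})\coloneqq P_{\delta_n}\cap\bZ^n$, and regard $S_{n-1}$ as the stabilizer of $n$.

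\begin{theorem}[{\cite[Theorem 1.1]{KST21}}]\label{thm:main}
There is an $S_{n-1}$-equivariant bijection from $\Lat(P_{\delta_n})$ to the set of parking functions of length $n-1$. In particular,
\[
\mathrm{Res}^{S_n}_{S_{n-1}}(\gamma_n)\cong\pf_{n-1}.
\]
\end{theorem}

As in the earlier proofs, we show that lattice points and parking functions are systems of representatives for the same equivalence classes.
For parking functions this is a classical observation of Pollak.
The difficulty lies with the lattice points, and we know of two earlier ways to handle it.
In \cite{KST21}, an analysis of periodic lattice paths shows that a class contains at most one lattice point.
That it contains at least one is deduced from $|\Lat(P_{\delta_n})|=n^{n-2}$, which rests on the volume of the standard permutahedron and on a theorem of Postnikov \cite[Corollary 11.5]{Pos09} proved with mixed subdivisions.
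Konvalinka, Reineke and Tewari \cite{KRT21} likewise combine lattice paths with a count in their generalization to complete multigraphs.
The second way, pointed out by Backman \cite[Remark 4.5]{KST21}, is to recognize the lattice points as the break divisors of the complete graph.
One then quotes the theorem that each divisor class of degree equal to the genus contains a unique break divisor.
Mikhalkin and Zharkov \cite{MZ08} obtained this for metric graphs from tropical theta functions.
An, Baker, Kuperberg and Shokrieh \cite[Theorem 1.3]{ABKS14} proved it for finite graphs using orientations and submodular functions.

\medskip

Our proof picks a vector of least Euclidean length in each class.
Expanding one square, in \eqref{eqn:key} below, shows both that this vector lies in $P_{\delta_n}$ and that no other vector of the class does.
This replaces the lattice paths and the count in the first approach, and the break divisor theorem in the second.
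The only other ingredients are Pollak's observation and the inequalities defining $P_{\delta_n}$.
The earlier proofs use these too, and we include their short proofs.
The equality $|\Lat(P_{\delta_n})|=n^{n-2}$ becomes a consequence, as does the whole character of $\gamma_n$ (Corollary~\ref{cor:fixed}).

Choosing representatives by minimization is an established idea.
Baker and Shokrieh \cite{BS13} characterize graphical parking functions as minimizers of an energy, and the theta functions of \cite{MZ08} are defined by optimizing a quadratic function over a lattice.
The geometry behind our computation is the classical fact that the permutahedron is the Voronoi cell of the lattice $A_{n-1}^*$ \cite[Chapter 21]{CS99}.
Lunts, \v Spenko and Van den Bergh \cite{LSV22} use a permutahedral tiling to match parking functions with the lattice points of a different polytope.
None of these results is invoked below.
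What we contribute is the short direct proof of Lemma~\ref{lem:shortest}.

\medskip

Section~\ref{sec:setup} covers the classical material, and Section~\ref{sec:permutahedron} proves Theorem~\ref{thm:main}.

\section{The setup}\label{sec:setup}

We write $|x|$ for the sum of the coordinates of a vector $x$, and $\|x\|^2$ for the sum of their squares.
For $S\subseteq[n]\coloneqq\{1,\dots,n\}$, let $e_S\in\bZ^n$ be the indicator vector of $S$, and let $x(S)\coloneqq\sum_{i\in S}x_i$.
Put $\one\coloneqq e_{[n]}$.

\subsection{Shifts and parking functions}
Call two integer vectors $x$ and $y$ with the same number of coordinates \emph{equivalent}, written $x\sim y$, if the coordinates of $y-x$ are all congruent to one another modulo $n$.
A \emph{parking function} of length $n-1$ is a vector in the cube $\{0,\dots,n-1\}^{n-1}$ that has at least $c$ entries smaller than $c$ for each $1\leq c\leq n-1$.
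Let $\PF_{n-1}$ be the set of these.

\begin{lemma}[Pollak; see \cite{FR74}]\label{lem:pollak}
Each equivalence class in $\bZ^{n-1}$ contains exactly one parking function.
\end{lemma}
\begin{proof}
Every class meets the cube.
If $a$ lies in the cube, the other members of its class in the cube are the vectors $a^{(c)}$, $1\leq c\leq n-1$, obtained by subtracting $c$ from each entry modulo $n$.
If exactly $k$ entries of $a$ are smaller than $c$, then
\begin{align}\label{eqn:linear}
|a^{(c)}|-|a|=nk-(n-1)c=n(k-c)+c.
\end{align}
This is positive if $k\geq c$ and negative otherwise.
So among the members of a class in the cube, one of least sum is a parking function, and a parking function has smaller sum than all the others.
\end{proof}

\subsection{The set \texorpdfstring{$H_n$}{Hn} and the inequalities for \texorpdfstring{$P_{\delta_n}$}{P}}
The lattice points of $P_{\delta_n}$ lie in
\[
H_n\coloneqq\Bigl\{x\in\bZ^n : |x|=\tbinom{n-1}{2}\Bigr\}.
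\]
The map $x\mapsto x'\coloneqq(x_1,\dots,x_{n-1})$ is a bijection from $H_n$ to $\bZ^{n-1}$, and
\begin{align}\label{eqn:drop}
x\sim y\iff x'\sim y'\qquad\text{for } x,y\in H_n.
\end{align}
Indeed, if the first $n-1$ coordinates of $y-x$ are congruent to $c$ modulo $n$, then the last is congruent to $-(n-1)c\equiv c$.

\begin{lemma}[Rado \cite{Rad52}]\label{lem:rado}
A point $x\in H_n$ lies in $P_{\delta_n}$ if and only if
\begin{align}\label{eqn:rado}
x(S)\geq\binom{|S|-1}{2}
\end{align}
for every nonempty proper subset $S$ of $[n]$.
\end{lemma}
\begin{proof}
We recall the standard argument.
The $k$ smallest entries of $\delta_n$ sum to $\binom{k-1}{2}$, so the inequalities hold on $P_{\delta_n}$.
If $x\notin P_{\delta_n}$, some $v\in\bR^n$ satisfies $\langle v,x-p\rangle<0$ for all $p\in P_{\delta_n}$.
By symmetry we may assume $v_1\geq\dots\geq v_n$.
For $p=(0,0,1,\dots,n-2)$, summation by parts gives
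\[
0>\langle v,x-p\rangle=\sum_{k=1}^{n-1}(v_k-v_{k+1})\Bigl(x([k])-\tbinom{k-1}{2}\Bigr),
\]
so \eqref{eqn:rado} fails for some $S=[k]$.
\end{proof}

\section{The trimmed standard permutahedron}\label{sec:permutahedron}

We now treat lattice points as we treated parking functions, with the sum of squares in place of the sum.

\begin{lemma}\label{lem:shortest}
Each equivalence class in $H_n$ contains exactly one point of $P_{\delta_n}$, namely its shortest vector.
\end{lemma}
\begin{proof}
For $S\subset[n]$ of size $k$ with $0<k<n$, put $u_S\coloneqq ne_S-k\one$.
Then $|u_S|=0$ and $\|u_S\|^2=nk(n-k)$.
For $x\in H_n$, the vector $x+u_S$ lies in $H_n$, is equivalent to $x$, and satisfies
\begin{align}
\|x+u_S\|^2-\|x\|^2&=2n\,x(S)-k(n-1)(n-2)+nk(n-k)\nonumber\\
&=2n\Bigl(x(S)-\tbinom{k-1}{2}\Bigr)+2(n-k).\label{eqn:key}
\end{align}
Since $x(S)-\binom{k-1}{2}$ is an integer and $0<n-k<n$, we conclude:
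\begin{center}
\emph{adding $u_S$ strictly lengthens $x$ if \eqref{eqn:rado} holds for $S$,\\ and strictly shortens $x$ if it fails.}
\end{center}

\emph{Existence.}
Squared lengths are nonnegative integers, so each class has a vector of least length.
No $u_S$ shortens it, so it lies in $P_{\delta_n}$ by Lemma~\ref{lem:rado}.

\emph{Uniqueness.}
Suppose that $x\neq y$ are equivalent points of $\Lat(P_{\delta_n})$.
Their coordinates lie in $[0,n-2]$, so those of $y-x$ lie strictly between $-n$ and $n$.
The latter are all congruent to $-k$ for some $0\leq k<n$, and $k\neq 0$ because $x\neq y$.
Hence each equals $n-k$ or $-k$, that is, $y-x=ne_S-k\one$ for some $S\subseteq[n]$.
Now $|y-x|=0$ forces $|S|=k$.
Thus $y=x+u_S$, and $\|y\|>\|x\|$ because $x$ satisfies \eqref{eqn:rado}.
Exchanging the roles of $x$ and $y$ gives $\|x\|>\|y\|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
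For $x\in\Lat(P_{\delta_n})$, let $\Phi(x)$ be the parking function equivalent to $x'$.
By Lemma~\ref{lem:shortest}, \eqref{eqn:drop} and Lemma~\ref{lem:pollak}, the map $\Phi$ is a composite of three bijections
\[
\Lat(P_{\delta_n})\longrightarrow H_n/{\sim}\longrightarrow\bZ^{n-1}/{\sim}\longrightarrow\PF_{n-1}.
\]
Permuting the first $n-1$ coordinates preserves $\Lat(P_{\delta_n})$, $\PF_{n-1}$ and $\sim$, and commutes with $x\mapsto x'$.
So all three bijections are $S_{n-1}$-equivariant.
\end{proof}

The proof also tells us how to invert $\Phi$.
Extend a parking function to a point of $H_n$, and keep adding $u_S$ for a set $S$ violating \eqref{eqn:rado} until there is no such set.

\begin{example}
Let $n=5$.
The parking function $(0,0,0,3)$ extends to $(0,0,0,3,3)\in H_5$, which violates \eqref{eqn:rado} for $S=\{1,2,3\}$.
Adding $u_S=(2,2,2,-3,-3)$ lowers the squared length from $18$ to $12$ and produces $(2,2,2,0,0)\in\Lat(P_{\delta_5})$.
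To return to $(0,0,0,3)$, delete the last coordinate and subtract $2$ from each entry modulo $5$.
\end{example}

The character of $\gamma_n$ is obtained in \cite[Corollary 4.4]{KST21} from a computation of Konvalinka and Tewari \cite{KT21}.
It can also be read off from Lemma~\ref{lem:shortest}.

\begin{corollary}\label{cor:fixed}
Suppose that the cycle lengths $\lambda_1,\dots,\lambda_\ell$ of $\pi\in S_n$ have greatest common divisor $d$.
If $d=1$, or if $d=2$ and $n\equiv 2\pmod 4$, then $\pi$ fixes $dn^{\ell-2}$ points of $\Lat(P_{\delta_n})$.
Otherwise it fixes none.
In particular, $|\Lat(P_{\delta_n})|=n^{n-2}$.
\end{corollary}
\begin{proof}
Put $g\coloneqq\binom{n-1}{2}$.
Every $z\in(\bZ/n\bZ)^n$ with coordinate sum $g$ lifts to $H_n$.
By Lemma~\ref{lem:shortest}, it can therefore be written uniquely as $z\equiv x+c\one$ with $x\in\Lat(P_{\delta_n})$ and $c\in\bZ/n\bZ$.
Moreover, $\pi$ fixes $z$ if and only if it fixes $x$.
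So $n$ times the number we seek is the number of solutions of
\[
\lambda_1t_1+\dots+\lambda_\ell t_\ell=g,\qquad t\in(\bZ/n\bZ)^\ell.
\]
As $d\mid n$, the left-hand side is a homomorphism onto $d\bZ/n\bZ$.
Hence there are $dn^{\ell-1}$ solutions if $d\mid g$, and none otherwise.
Finally, $2g\equiv 2\pmod d$, so $d\mid g$ forces $d\leq 2$.
For even $n$, the number $g=(n-1)(n/2-1)$ is even exactly when $n\equiv 2\pmod 4$.
\end{proof}

\begin{remark}
The vectors $u_S$ generate the lattice $nA_{n-1}^*$.
Its Voronoi cell, translated to the center of $P_{\delta_n}$, consists of the real points $x$ with $|x|=\binom{n-1}{2}$ that no $u_S$ shortens.
Identity \eqref{eqn:key} says that this cell has the same integer points as $P_{\delta_n}$, and that none of them is on its boundary.
In the language of divisors, adding $u_S$ is the chip-firing move on the complete graph in which all vertices outside $S$ fire.
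\end{remark}

\begin{remark}
The restriction theorem of \cite{KRT21} for complete multigraphs follows in the same way.
For $m\geq 1$, it concerns the permutahedron of $(m(n-1)-1,\dots,2m-1,m-1,0)$ and the vectors in $\{0,\dots,mn-1\}^{n-1}$ having at least $c$ entries smaller than $mc$ for each $1\leq c\leq n-1$.
Let $x\sim y$ now mean that all coordinates of $y-x$ are congruent modulo $mn$ to the same multiple of $m$.
Replace $\binom{k-1}{2}$ by $m\binom{k}{2}-k+1$ for $1\leq k\leq n$, subtract $mc$ modulo $mn$ to form $a^{(c)}$, and use $mu_S$ in place of $u_S$.
The final expressions in \eqref{eqn:linear} and \eqref{eqn:key} are then multiplied by $m$, which does not affect their signs.
In the uniqueness step, the coordinates of $y-x$ lie strictly between $-mn$ and $mn$, which gives $y-x=mu_S$ as before.
\end{remark}

\begin{thebibliography}{ABKS14}

\bibitem[ABKS14]{ABKS14}
Y.~An, M.~Baker, G.~Kuperberg, and F.~Shokrieh.
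\newblock Canonical representatives for divisor classes on tropical curves and the matrix-tree theorem.
\newblock {\em Forum Math. Sigma}, 2:e24, 2014.

\bibitem[BR14]{BR14}
A.~Berget and B.~Rhoades.
\newblock Extending the parking space.
\newblock {\em J. Combin. Theory Ser. A}, 123:43--56, 2014.

\bibitem[BS13]{BS13}
M.~Baker and F.~Shokrieh.
\newblock Chip-firing games, potential theory on graphs, and spanning trees.
\newblock {\em J. Combin. Theory Ser. A}, 120:164--182, 2013.

\bibitem[CS99]{CS99}
J.~H. Conway and N.~J.~A. Sloane.
\newblock {\em Sphere packings, lattices and groups}.
\newblock Springer, New York, third edition, 1999.

\bibitem[FR74]{FR74}
D.~Foata and J.~Riordan.
\newblock Mappings of acyclic and parking functions.
\newblock {\em Aequationes Math.}, 10:10--22, 1974.

\bibitem[Hai94]{Hai94}
M.~D. Haiman.
\newblock Conjectures on the quotient ring by diagonal invariants.
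\newblock {\em J. Algebraic Combin.}, 3(1):17--76, 1994.

\bibitem[KRT21]{KRT21}
M.~Konvalinka, M.~Reineke, and V.~Tewari.
\newblock Divisors on complete multigraphs and {D}onaldson-{T}homas invariants of loop quivers.
\newblock arXiv:2111.07071, 2021.

\bibitem[KST21]{KST21}
M.~Konvalinka, R.~Sulzgruber, and V.~Tewari.
\newblock Trimming the permutahedron to extend the parking space.
\newblock {\em Algebr. Comb.}, 4(4):663--674, 2021.
\newblock Numbering as in arXiv:2004.12093.

\bibitem[KT21]{KT21}
M.~Konvalinka and V.~Tewari.
\newblock Some natural extensions of the parking space.
\newblock {\em J. Combin. Theory Ser. A}, 180:105394, 2021.

\bibitem[L\v SV22]{LSV22}
V.~Lunts, \v S.~\v Spenko, and M.~Van~den Bergh.
\newblock Catalan numbers, parking functions, permutahedra and noncommutative {H}ilbert schemes.
\newblock arXiv:2207.12046, 2022.

\bibitem[MZ08]{MZ08}
G.~Mikhalkin and I.~Zharkov.
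\newblock Tropical curves, their {J}acobians and theta functions.
\newblock In {\em Curves and abelian varieties}, volume 465 of {\em Contemp. Math.}, pages 203--230. Amer. Math. Soc., Providence, RI, 2008.

\bibitem[Pos09]{Pos09}
A.~Postnikov.
\newblock Permutohedra, associahedra, and beyond.
\newblock {\em Int. Math. Res. Not. IMRN}, (6):1026--1106, 2009.

\bibitem[Rad52]{Rad52}
R.~Rado.
\newblock An inequality.
\newblock {\em J. London Math. Soc.}, 27:1--6, 1952.

\end{thebibliography}

\end{document}
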